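\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\de}{\mathrm{d}}

\begin{document}

\title{A short proof of the moment recursions for the time-delay matrix of chaotic cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunden, Mezzadri, Simm and Vivo found finite-$N$ recursions for the moments of the proper delay times of a chaotic cavity, for Dyson indices $\beta=1$ and $\beta=2$. We prove both recursions together by integrating by parts in the joint density of the eigenvalues. The argument needs only textbook identities for Laguerre polynomials. It uses no Pfaffians, skew-orthogonal polynomials or hypergeometric functions, and it does not depend on the parity of $N$. It also shows why complex Wishart moments enter the recursion for real Wishart matrices.
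\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Background}

The time spent by a wave in a cavity with $N$ open channels is described by the Wigner-Smith matrix $Q$. For a chaotic cavity with ideal leads, random matrix theory predicts~\cite{BFB} that the eigenvalues of $(NQ)^{-1}$, in units set by the Heisenberg time, have a joint density on $(0,\infty)^N$ proportional to
\begin{equation}
\prod_{i<l}|\lambda_i-\lambda_l|^{\beta}\prod_{i}\lambda_i^{\beta N/2}e^{-\beta N\lambda_i/2}.
\label{eq:jpdf}
\end{equation}
Here $\beta=1$ if time reversal symmetry is preserved and $\beta=2$ if it is broken. The quantities of interest are the moments
\begin{equation}
\tau_k^{(\beta)}=N^{k-1}\E[\Tr Q^k]=\frac1N\,\E\sum_{i=1}^N\lambda_i^{-k}.
\label{eq:tau}
\end{equation}

Cunden, Mezzadri, Simm and Vivo~\cite{CMSV} obtained recursions in $k$ that generate these moments and their expansions in $1/N$. For $\beta=2$ their proof rests on the hypergeometric formula of Haagerup and Thorbj{\o}rnsen~\cite{HT} for a Laplace transform of the eigenvalue density (see also~\cite{Led04}). The case $\beta=1$ is harder. They start from the formula for the density at even $N$ that comes from skew-orthogonal polynomials~\cite{AFNvM}. Adapting Ledoux's method for the Gaussian orthogonal ensemble~\cite{Led09}, they then eliminate several auxiliary integrals to reach a differential equation for the Laplace transform. The resulting recursion couples the real ensemble to a complex one, and it is an input to later work~\cite{CMOS,MS26}.

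Rahman and Forrester~\cite{RF} took another route. They write the density as an average of the $\beta$th power of the characteristic polynomial, treat even $\beta$ through Selberg correlation integrals, and reach $\beta=1$ by duality from $\beta=4$. This yields a homogeneous differential equation of order five, and they note that it leaves the coupled recursion unexplained.

We start from the same average, but differentiate it directly, including the absolute value present at $\beta=1$. Two derivatives suffice, and they produce the same inhomogeneous term for $\beta=1$ and for $\beta=2$. A telescoping sum evaluates this term, and both recursions follow.

\subsection{Main results}

The average~\eqref{eq:tau} converges precisely when $k<1+\beta N/2$. We shall see that in this range it is a rational function of $N$, and we use the same symbol for that rational function. The recursions below hold for every $k\geq1$ as identities of rational functions of $N$. They are identities between actual averages whenever $\tau^{(\beta)}_{k+1}$ converges. These are the main theorems of~\cite{CMSV}.

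\begin{theorem}[Recursion for $\beta=2$]\label{thm:b2}
We have $\tau_0^{(2)}=\tau_1^{(2)}=1$ and, for $k\geq1$,
\begin{equation}
(N^2-k^2)(k+1)\tau^{(2)}_{k+1}-3N^2(2k-1)\tau^{(2)}_k+N^2(k-2)\tau^{(2)}_{k-1}=0.
\label{eq:b2}
\end{equation}
\end{theorem}

\begin{theorem}[Recursion for $\beta=1$]\label{thm:b1}
We have $\tau_0^{(1)}=\tau_1^{(1)}=1$ and, for $k\geq1$,
\begin{equation}
\big((2k+1)^2-(N+1)^2\big)\tau^{(1)}_{k+1}+6N^2\tau^{(1)}_k-N^2\tau^{(1)}_{k-1}
=\frac{3}{k+1}\big((k+3N)Nb_k-N^2b_{k-1}\big),
\label{eq:b1}
\end{equation}
where $b_0=(N-1)/N$, $b_1=(N-1)/(N+1)$ and
\begin{equation}
\big((N+1)^2-k^2\big)(k+1)b_{k+1}-(3N-1)(2k-1)Nb_k+(k-2)N^2b_{k-1}=0.
\label{eq:b}
\end{equation}
\end{theorem}

After division by $N^2$, all coefficients in these recursions are polynomials in $1/N$, and the leading ones do not vanish at $N=\infty$. By induction on $k$, there are therefore convergent expansions $\tau_k^{(\beta)}=\sum_{g\geq0}\tau^{(\beta)}_{k,g}N^{-g}$ and $b_k=\sum_{g\geq0}b_{k,g}N^{-g}$ for large $N$. Comparing powers of $N$ gives the double recursions of~\cite{CMSV}.

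\begin{cor}[Recursions for the large-$N$ coefficients]\label{cor:g}
Set coefficients with a negative second index equal to zero. For $k\geq1$ and $g\geq0$,
\begin{gather*}
(k+1)\tau^{(2)}_{k+1,g}-3(2k-1)\tau^{(2)}_{k,g}+(k-2)\tau^{(2)}_{k-1,g}=k^2(k+1)\tau^{(2)}_{k+1,g-2},\\
\tau^{(1)}_{k+1,g}-6\tau^{(1)}_{k,g}+\tau^{(1)}_{k-1,g}+2\tau^{(1)}_{k+1,g-1}-4k(k+1)\tau^{(1)}_{k+1,g-2}
=\frac{3(b_{k-1,g}-3b_{k,g}-kb_{k,g-1})}{k+1},\\
(k+1)\big(b_{k+1,g}+2b_{k+1,g-1}+(1-k^2)b_{k+1,g-2}\big)=(2k-1)(3b_{k,g}-b_{k,g-1})-(k-2)b_{k-1,g}.
\end{gather*}
Together with $\tau^{(\beta)}_{0,g}=\tau^{(\beta)}_{1,g}=\delta_{0,g}$, $b_{0,g}=\delta_{0,g}-\delta_{1,g}$ and $b_{1,g}=(-1)^g(2-\delta_{0,g})$, these relations determine all the coefficients. In particular, $\tau^{(2)}_{k,g}=0$ for odd $g$.
\end{cor}

The theorems are proved in Section~\ref{sec:W}. The appendix recovers the closed forms at orders $g=0,1$.

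\section{Moments of Wishart-Laguerre matrices}\label{sec:W}

\subsection{Technical results}

Fix $\alpha>-1$ and $\beta\in\{1,2\}$, and put $\theta=2/\beta$. Let $\E_n$ denote expectation for the probability density
\begin{equation}
p(\lambda)=\frac1{Z_n}\prod_{i<l}|\lambda_i-\lambda_l|^\beta\prod_{i=1}^nw(\lambda_i),
\qquad w(x)=x^{\beta(\alpha+1)/2-1}e^{-\beta x/2},
\label{eq:p}
\end{equation}
on $(0,\infty)^n$. For real $k$ define
\[
D_n^{(\beta)}(k)=\E_n\sum_{i=1}^n\lambda_i^k,\qquad T_n(k)=\sum_{j=1}^nD_j^{(2)}(k),
\]
with the same $\alpha$ throughout and with empty sums equal to zero. Under $\E_n$ we write $P(x)=\prod_{i=1}^n(x-\lambda_i)$. Singling out one of $N$ eigenvalues gives
\begin{equation}
D_N^{(\beta)}(k)=\frac{NZ_{N-1}}{Z_N}\int_0^\infty x^kw(x)\,\E_{N-1}|P(x)|^\beta\,\de x,
\label{eq:one}
\end{equation}
which is finite precisely when $\theta k+\alpha+1>0$. Everything follows from the next two identities.

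\begin{theorem}[A common inhomogeneous term]\label{thm:source}
Let $N\geq1$, write $D=D_N^{(\beta)}$, and suppose that $D(k-1)$ is finite. Then
\begin{equation}
D(k+1)-(4N+2\alpha-4+\theta)D(k)+\big(\alpha^2-(\theta k+1-\theta)^2\big)D(k-1)=-6\,T_{N-1}(k).
\label{eq:source}
\end{equation}
\end{theorem}

\begin{lemma}[Summation over the dimension]\label{lem:sum}
For $n\geq0$ and $k+\alpha>-1$,
\begin{equation}
2(k-1)T_n(k)=D_n^{(2)}(k+1)+(k-2n-\alpha-1)D_n^{(2)}(k).
\label{eq:sum}
\end{equation}
\end{lemma}

The hypothesis of Theorem~\ref{thm:source} implies that of Lemma~\ref{lem:sum}. We shall also use the elementary values
\begin{equation}
D_N^{(\beta)}(0)=N,\qquad D_N^{(\beta)}(1)=N(N+\alpha),\qquad D_N^{(\beta)}(-1)=\frac{N}{\alpha+1-\theta},
\label{eq:low}
\end{equation}
the last for $\alpha+1>\theta$. All of these statements are proved in Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorems~\ref{thm:b2} and~\ref{thm:b1}]
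Multiply~\eqref{eq:source} by $k-1$. For $\beta=2$, write $T_{N-1}=T_N-D_N^{(2)}$ and use~\eqref{eq:sum} with $n=N$. This gives
\begin{equation}
(k+2)D_N^{(2)}(k+1)-(2k+1)(2N+\alpha)D_N^{(2)}(k)-(k-1)(k^2-\alpha^2)D_N^{(2)}(k-1)=0.
\label{eq:LUE}
\end{equation}
For $\beta=1$, use~\eqref{eq:sum} with $n=N-1$. This gives
\begin{multline}
(k-1)\Big[D_N^{(1)}(k+1)-(4N+2\alpha-2)D_N^{(1)}(k)+\big(\alpha^2-(2k-1)^2\big)D_N^{(1)}(k-1)\Big]\\
=3\Big[(2N+\alpha-1-k)D_{N-1}^{(2)}(k)-D_{N-1}^{(2)}(k+1)\Big].
\label{eq:LOE}
\end{multline}
These are the Wishart recursions of~\cite{HT,CMSV} for general $\alpha$.

Rescaling the eigenvalues in~\eqref{eq:jpdf} by $N$ shows that $\tau_k^{(\beta)}=N^{k-1}D_N^{(\beta)}(-k)$ with $\alpha=N+\theta-1$. Put $b_k=N^{k-1}D^{(2)}_{N-1}(-k)$ with $\alpha=N+1$. The initial values follow from~\eqref{eq:low}.

Suppose that $\tau^{(\beta)}_{k+1}$ converges, that is, $2k<\beta N$. Replace $k$ by $-k$ in~\eqref{eq:LUE} and~\eqref{eq:LOE}. Then~\eqref{eq:LUE} with $\alpha=N$ becomes~\eqref{eq:b2}. With $\alpha=N+1$, equation~\eqref{eq:LOE} becomes~\eqref{eq:b1}, and~\eqref{eq:LUE} in dimension $N-1$ becomes~\eqref{eq:b}. In this range the coefficients of $\tau^{(\beta)}_{k+1}$ and $b_{k+1}$ are nonzero. By induction on $k$, the moments thus agree with the rational functions of $N$ that the recursions generate.
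\end{proof}

\subsection{Proof of the technical results}\label{sec:proofs}

Let $H=x\partial_x^2+(\alpha+1-x)\partial_x$, and let $L_j=L_j^{(\alpha)}$ be the Laguerre polynomial of degree $j$, with $L_{-1}=0$. The only results we quote are the following identities~\cite[Section 5.1]{Szego}:
\begin{gather}
HL_j=-jL_j,\qquad L_n^{(\alpha+1)}=\sum_{j=0}^nL_j^{(\alpha)},\label{eq:L1}\\
h_j:=\int_0^\infty x^\alpha e^{-x}L_j^2\,\de x=\frac{\Gamma(j+\alpha+1)}{j!}=\Gamma(\alpha+1)L_j(0),\label{eq:L2}\\
xL_j'=jL_j-(j+\alpha)L_{j-1}=(j+1)L_{j+1}-(j+\alpha+1-x)L_j.\label{eq:L3}
\end{gather}
Write $\partial_i=\partial/\partial\lambda_i$ and $P_i=P/(x-\lambda_i)=-\partial_iP$. Note that $P_i$ does not depend on $\lambda_i$. Primes denote derivatives in $x$, and $\propto$ denotes equality up to a nonzero constant factor.

\medskip\noindent\textbf{Integration by parts.}
Differentiating~\eqref{eq:p} gives
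\begin{equation}
\theta\,\partial_i(\lambda_ip)=p\,\Big(\alpha+1-\lambda_i+2\sum_{l\neq i}\frac{\lambda_i}{\lambda_i-\lambda_l}\Big).
\label{eq:dp}
\end{equation}
Multiply by $P_i$ and sum over $i$. Since
\[
\sum_i(\alpha+1-\lambda_i)P_i=(\alpha+1-x)P'+nP,\qquad
\frac{\lambda_iP_i-\lambda_lP_l}{\lambda_i-\lambda_l}=\frac{xP}{(x-\lambda_i)(x-\lambda_l)},
\]
and the last expression sums over $i<l$ to $xP''/2$, we obtain
\begin{equation}
p\,(H+n)P=\theta\sum_iP_i\,\partial_i(\lambda_ip).
\label{eq:basic}
\end{equation}
As a function of $\lambda_i$, the product $\lambda_ip$ is absolutely continuous, vanishes at $0$ and decays exponentially. Hence, for every polynomial $G(\lambda)$,
\begin{equation}
\E_n[G\,(H+n)P]=-\theta\sum_i\E_n[\lambda_iP_i\,\partial_iG].
\label{eq:ibp}
\end{equation}

The values~\eqref{eq:low} also come from~\eqref{eq:dp}. Summing it over $i$ and integrating gives $0=n(\alpha+1)-D_n^{(\beta)}(1)+n(n-1)$. If $\alpha+1>\theta$, then $p$ itself vanishes at $\lambda_i=0$, and we may integrate $\theta\sum_i\partial_ip=p\sum_i\big((\alpha+1-\theta)/\lambda_i-1\big)$ to get $D_n^{(\beta)}(-1)$.

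\begin{lemma}[Two characteristic polynomials]\label{lem:two}
Let $c_r=1$ if $\beta=2$, and $c_r=r+1$ if $\beta=1$. Then
\begin{equation}
F(x,y):=\E_n[P(x)P(y)]\ \propto\ \sum_{j=0}^nc_{n-j}\frac{L_j(x)L_j(y)}{h_j}.
\label{eq:two}
\end{equation}
\end{lemma}

\begin{proof}
Taking $G=1$ in~\eqref{eq:ibp} gives $(H+n)\E_nP=0$, so $\E_nP\propto L_n^{(\alpha)}$. Taking $G=P(y)$ gives
\begin{equation}
(H_x+n)F(x,y)=\theta\sum_i\E_n[\lambda_iP_i(x)P_i(y)].
\label{eq:sym}
\end{equation}
The right side is symmetric in $x$ and $y$, so $H_xF=H_yF$. The eigenvalues of $H$ are distinct, and therefore $F=\sum_{j\leq n}a_jL_j(x)L_j(y)$ for some constants $a_j$.

To find them, set $y=0$. Multiplying $p$ by $P(0)=(-1)^n\lambda_1\cdots\lambda_n$ amounts to replacing $\alpha$ by $\alpha+\theta$. Thus $F(x,0)\propto L_n^{(\alpha+\theta)}(x)=\sum_jc_{n-j}L_j(x)$, by one or two uses of the second identity in~\eqref{eq:L1}. Since $L_j(0)=h_j/\Gamma(\alpha+1)$, the claim follows.
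\end{proof}

Define
\[
\psi_j=\frac{x^\alpha e^{-x}L_j^2}{h_j},\qquad
\rho_n=\sum_{j<n}\psi_j,\qquad
\sigma_n=\sum_{j=1}^n\rho_j=\sum_{j<n}(n-j)\psi_j.
\]
Inserting~\eqref{eq:two} for $\beta=2$ into~\eqref{eq:one}, and fixing the constant at $k=0$, we find
\begin{equation}
D_n^{(2)}(k)=\int_0^\infty x^k\rho_n\,\de x,\qquad T_n(k)=\int_0^\infty x^k\sigma_n\,\de x.
\label{eq:rho}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
Put $n=N-1$ and $A=x\partial_x^2+(\beta\alpha+1-\beta x)\partial_x+\beta^2n$. We first show that, for both values of $\beta$,
\begin{equation}
w\,\E_n\big[A|P|^\beta\big]\ \propto\ \sigma_n .
\label{eq:key}
\end{equation}
Both sides vanish if $n=0$, so let $n\geq1$.

\smallskip\noindent\emph{The case $\beta=2$.}
Let $S=\sum_i\lambda_iP_i^2=x(P'^2-PP'')-PP'$. The product rule gives
\[
A(P^2)=4P\,(H+n)P+2S.
\]
By~\eqref{eq:sym} at $y=x$, we have $\E_n[P\,(H+n)P]=\E_nS=(H_x+n)F|_{y=x}$. Hence $\E_n[A(P^2)]=6\,\E_nS$, and by Lemma~\ref{lem:two} this is proportional to $\sum_j(n-j)L_j^2/h_j$. As $w=x^\alpha e^{-x}$, this is~\eqref{eq:key}.

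\smallskip\noindent\emph{The case $\beta=1$.}
Now $A=H+n$. For distinct $\lambda_i$, the derivative of $|P|$ jumps by $2|P_i(\lambda_i)|$ at $x=\lambda_i$. So, as measures in $x$,
\[
A|P|=\sgn(P)\,(H+n)P+2S,\qquad S=\sum_i\lambda_i|P_i|\,\delta(x-\lambda_i).
\]
Multiply~\eqref{eq:basic} by $\sgn P=\sgn(x-\lambda_i)\sgn P_i$ and integrate over $\lambda$, using
\[
\int_0^\infty\sgn(x-\lambda_i)\,\partial_i(\lambda_ip)\,\de\lambda_i=2x\,p|_{\lambda_i=x}.
\]
Since $\theta=2$, the result is $\E_n[\sgn(P)\,(H+n)P]=4\,\E_nS$. Hence $\E_n[A|P|]=6\,\E_nS$. At $\lambda_i=x$, the density $p$ contains the factor $w(x)|P_i(x)|$, which combines with the factor $|P_i(x)|$ in $S$ to form a square:
\[
\E_nS=\frac{nZ_{n-1}}{Z_n}\,x\,w(x)\,\E_{n-1}[P(x)^2]\ \propto\ x\,w(x)\sum_{j<n}(n-j)\frac{L_j(x)^2}{h_j}.
\]
The last step is Lemma~\ref{lem:two} in dimension $n-1$. As $xw^2=x^\alpha e^{-x}$, this is again~\eqref{eq:key}.

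\smallskip\noindent\emph{Passage to moments.}
Let $u=x^kw=x^ae^{-\beta x/2}$, where $\theta a=\alpha+\theta k+1-\theta$. Finiteness of $D(k-1)$ means that $a>0$. Multiply~\eqref{eq:key} by $x^k$, integrate, and move $A$ onto $u$ at fixed $\lambda$. The boundary terms at the origin are $O(x^a)$ and vanish. The adjoint of $A$ satisfies
\begin{align*}
A^*u&=xu''+(1-\beta\alpha+\beta x)u'+(\beta+\beta^2n)u\\
&=-\frac{1}{\theta^{2}}\Big(x-(4n+2\alpha+\theta)+\frac{\alpha^2-(\theta k+1-\theta)^2}{x}\Big)u .
\end{align*}
By~\eqref{eq:one} and~\eqref{eq:rho}, the left side of~\eqref{eq:source} therefore equals $-\kappa T_{N-1}(k)$, with $\kappa$ independent of $k$.

For $N=1$ there is nothing more to prove. Let $N\geq2$ and $\alpha+1>\theta$, and take $k=0$. By~\eqref{eq:low}, the left side of~\eqref{eq:source} is
\[
N(N+\alpha)-(4N+2\alpha-4+\theta)N+(\alpha-1+\theta)N=-3N(N-1),
\]
while $T_{N-1}(0)=N(N-1)/2$. So $\kappa=6$. The remaining values of $\alpha$, which do not occur for the time-delay matrix, follow because both sides of~\eqref{eq:source} are analytic in $\alpha$.
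\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Put $\eta_j=(j+\alpha)x^\alpha e^{-x}L_{j-1}L_j/h_j$, so that $\eta_0=0$. The two expressions for $xL_j'$ in~\eqref{eq:L3}, together with $(j+1)/h_j=(j+1+\alpha)/h_{j+1}$, give
\[
(x\psi_j)'=(2j+\alpha+1-x)\psi_j-2\eta_j=2\eta_{j+1}-(2j+\alpha+1-x)\psi_j.
\]
Their average is $(x\psi_j)'=\eta_{j+1}-\eta_j$, which telescopes to $\eta_j=(x\rho_j)'$. Their difference then reads
\[
(2j+\alpha+1-x)\psi_j=\eta_j+\eta_{j+1}=\big(x(\rho_j+\rho_{j+1})\big)'.
\]
Summing over $j<n$, we obtain
\[
(2n+\alpha+1-x)\rho_n-2\sigma_n=\big(x(2\sigma_n-\rho_n)\big)'.
\]
Multiply by $x^k$ and integrate by parts. The boundary term at the origin is $O(x^{k+\alpha+1})$ and vanishes, so~\eqref{eq:rho} yields~\eqref{eq:sum}.
\end{proof}

\begin{rmk}[Origin of the ingredients]
The integration by parts~\eqref{eq:ibp} is the method of Aomoto~\cite{Aomoto} and Kaneko~\cite{Kaneko}, and~\eqref{eq:sym} is a Laguerre form of Kaneko's equations. Selberg integrals with a cut at $x$ have been differentiated in this way to obtain systems whose size grows with $N$~\cite{FR}. The formula in Lemma~\ref{lem:two} is known. For $\beta=2$ it is the Christoffel-Darboux kernel. For integer $\alpha$ and both values of $\beta$, it follows from the generating functions of K\"osters~\cite{Kosters} and the Hille-Hardy formula. The relation $\eta_j=(x\rho_j)'$ is used in~\cite{HT,CMSV}. What the present proof adds is the identity~\eqref{eq:key}, and the observation that its right side is the same for both symmetry classes.
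\end{rmk}

\section{Conclusions and remarks}

The recursions for the time-delay moments at $\beta=1$ and $\beta=2$ are two cases of the single identity~\eqref{eq:source}. At $\beta=1$ its right side comes from the corners of $|P(x)|$, where two eigenvalues meet at $x$. The remaining $N-2$ eigenvalues are then weighted by $P(x)^2$, and by Lemma~\ref{lem:two} the resulting term is a multiple of the sum of the complex Wishart densities in dimensions $1,\dots,N-1$. This accounts for the coupling between the two ensembles. Lemma~\ref{lem:sum} collapses that sum to its last dimension, which is the origin of the sequence $b_k$ and of the denominator $k+1$ in~\eqref{eq:b1}.

\appendix
\section{The generating functions at orders $g=0,1$}

The following closed forms serve as boundary data in~\cite{CMSV}. They are not needed above, and they can be read off from Corollary~\ref{cor:g}. At $g=0$, all three recursions are solved by the sequence with $r_0=r_1=1$ and $(k+1)r_{k+1}=3(2k-1)r_k-(k-2)r_{k-1}$. Put $y=z^2-6z+1$ and
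\[
F_0=\sum_kr_kz^k,\qquad f_1=\sum_kb_{k,1}z^k,\qquad F_1=\sum_k\tau^{(1)}_{k,1}z^k.
\]
Clearing denominators in the recursions, multiplying by $z^k$ and summing over $k\geq1$ gives
\begin{gather*}
yF_0'+(3-z)F_0=4,\qquad yf_1'+(3-z)f_1=F_0-2(1+z)F_0'-4,\\
(yF_1)'=3(z-3)f_1-(2+3z)F_0'-7,
\end{gather*}
with $F_0(0)=1$, $f_1(0)=-1$ and $F_1(0)=0$. Substitution shows that the solutions are
\[
F_0=\frac{3-z-\sqrt y}{2},\qquad f_1=-\frac{1+z+\sqrt y}{2\sqrt y},\qquad F_1=\frac{1-3z-\sqrt y}{2y}.
\]
In particular, $(F_0-1)/z$ is the generating function of the large Schr\"oder numbers.

\end{document}
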